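# Rigorous Limits on Flat Histogram Sampling of Two-Dimensional Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the tunneling time $\tau$ of single-spin-flip sampling with arbitrary energy-dependent weights, for three Ising models with $N=L^2$ spins. For a flat histogram, $\tau$ grows at least as $N^2L$ in the ferromagnet and as $N^2L^2$ in the fully frustrated model, up to logarithms. The reported laws $N^2L^{0.743}$ and $N^2L^{1.727}$ therefore cannot hold asymptotically. The same bounds show how sharply a histogram must peak if $\tau$ is to approach $N^2$. For the $\pm J$ spin glass we prove that, outside an exponentially small fraction of samples, no choice of weights gives a polynomial tunneling time.

---

A Monte Carlo simulation at fixed temperature explores a narrow band of energies, and it slows down near critical points and in rough energy landscapes. Multicanonical sampling [1], Wang-Landau sampling [2] and tempering [3] widen this band. If a configuration of energy $E$ has probability $p(E)$, the energy histogram is $P_E=\rho(E)p(E)$, where $\rho$ is the density of states. The choice $p\propto1/\rho$ makes it flat. Free diffusion in energy would then cross the spectrum in about $N^2$ steps.

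Dayal *et al.* [4] tested this picture with the exact $\rho$ of two-dimensional models. They fitted $\tau\propto N^2L^z$, with $z=0.743\pm0.007$ for the ferromagnet (FM) and $z=1.727\pm0.004$ for the fully frustrated model (FF). For the spin glass (SG) they fitted exponential growth. Wu *et al.* [5] refined the first value to $0.743\pm0.002$. Trebst, Huse and Troyer [6] found numerically that optimized, peaked histograms give $\tau\sim(N\ln N)^2$ in both homogeneous models.

Analytical work on these tunneling times has treated dynamics in which the energy or the magnetization is itself Markovian [5,7]. The closest rigorous results concern a fixed temperature. Masaoka, Soejima and Watanabe [8], building on Gosset and Huang [9], showed that the dynamic exponent of the critical ferromagnet obeys $z_c\ge2$. Gillman and Randall [10] proved slow mixing for designed couplings with four frustrated plaquettes. Neither result bounds $\tau$, because a broad-histogram walk can move to other energies and relax there.

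In this Letter we bound $\tau$ for the full walk in configuration space. Let $H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j$, with $J_{ij}=\pm1$, on an $L\times L$ torus with $L$ even. One step selects a site uniformly and flips it with some acceptance probability. We require only ergodicity and detailed balance for $\pi(\sigma)=p(H(\sigma))>0$. We define $2\tau$ as the mean duration of a round trip between the lowest and the highest energy. For flat-histogram Metropolis sampling, reversing one sublattice exchanges the two directions, so $\tau$ is the one-way time of Ref. [4].

Write $\lambda=\ln L$ and $P_{\max}=\max_EP_E$. The letters $c,C$ denote positive absolute constants that may change from line to line. We prove that, for all sufficiently large $L$ and *every* choice of weights,

$$\tau^{\rm FM}\ge\frac{c\,L^3}{P_{\max}\,\lambda^{22}},\tag{1}$$

$$\tau^{\rm FF}\ge\frac{c\,L^4}{P_{\max}\,\lambda^{8}},\tag{2}$$

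$$\tau^{\rm SG}\ge\exp(c\lambda^{3/2}).\tag{3}$$

In Eq. (3) the couplings are independent and unbiased. The bound holds with probability at least $1-e^{-L}$, simultaneously for all weights.

In the homogeneous models the spectrum has width at least $2N$, and a flip changes $H$ by at most 8. A flat histogram therefore has $P_{\max}\le4/N$, and Eqs. (1) and (2) give

$$z^{\rm FM}\ge1,\qquad z^{\rm FF}\ge2.\tag{4}$$

Both fitted exponents are thus excluded as asymptotic values.

Our starting point is the Dirichlet principle [11]. For a distribution $\nu$ put

$$\mathcal D_\nu(f)=\sum_{\{\sigma,\sigma'\}}\min\{\nu(\sigma),\nu(\sigma')\}\,[f(\sigma)-f(\sigma')]^2,$$

summed over pairs that differ by one spin. The round-trip rate $1/2\tau$ is the minimum of the Dirichlet form of the chain over functions $f$ equal to 0 on one extreme level and 1 on the other. Each flip has probability at most $1/N$, so every such $f$ gives

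$$\tau\ge\frac{N}{2\,\mathcal D_\pi(f)}.\tag{5}$$

We therefore seek an observable that varies very slowly under flips, yet separates two temperatures with very small error probability. Auxiliary symbols below are local to each model.

We treat the *ferromagnet* first. Let $\mu_\beta$ be the canonical distribution and $\delta=\beta_c-\beta$. Fix

$$\beta_1=\beta_c-\frac{\lambda^7}{L},\quad\beta_2=\beta_c-\frac{\lambda^5}{L},\quad R=\Big\lfloor\frac L{\lambda^5}\Big\rfloor,\quad\ell=\Big\lfloor\frac L{\lambda^9}\Big\rfloor.$$

Call a quantity *negligible* if it is $O(e^{-c\lambda^2})$. It stays negligible when multiplied by any fixed power of $L$.

We use standard correlation inequalities [12] and the following known bounds [13] on the infinite-lattice correlation $G(y)=\langle\sigma_0\sigma_y\rangle_\beta$. For small $\delta>0$, with $|y|$ the maximum norm,

$$G(y)\le\min\{C|y|^{-1/4},e^{-2\delta|y|}\},\qquad G(y)\ge c\,\delta^{1/4}\ \text{ if }|y|\le2/\delta.\tag{6}$$

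These bounds imply that distant regions decouple. By the Simon-Lieb inequality, the magnetization at the center of a box of radius $r$ with plus boundary is at most $8re^{-2\delta r}$. Monotone coupling then shows that changing the spins outside the $r$-neighborhood of a region changes its law by at most $8Nre^{-2\delta r}$ in total variation. Now take regions whose $r$-neighborhoods neither touch nor wrap around the torus, with $\delta r\ge c\lambda^2$. Conditioning on the spins outside these neighborhoods shows that their joint law differs negligibly from the product of their infinite-lattice laws.

To compare $\pi$ with $\mu_\beta$ we need the probability of individual energy levels. Let $\lambda^5/L\le\delta\le2/\ell$. The exact partition function [14] is

$$Z=\tfrac12\sum\pm\prod_{\mathbf k}\,[4s(w+\omega_{\mathbf k})]^{1/2},$$

where $s=\sinh2\beta$, $w=(1-s)^2/s=8\delta^2[1+O(\delta)]$ and $\omega_{\mathbf k}=2-\cos k_1-\cos k_2$. The sum runs over the four periodic or antiperiodic momentum grids, with three plus signs and one minus sign.

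Allow the inverse temperature to vary in the complex disk of radius $\delta/10$ about $\beta$, and let $|{\rm Im}\,k_j|\le\delta$. Then ${\rm Re}(w+\omega_{\mathbf k})\ge4\delta^2$. By Poisson summation, replacing the momentum sums of logarithms by integrals costs $O(N\lambda e^{-\delta L})$. Hence $\ln Z=N\psi$ on the disk up to a negligible error, where $\psi$ is Onsager's infinite-volume expression. Differentiating it gives

$$\psi''=\frac{w''}2\int\frac{d^2k}{(2\pi)^2}\,\frac1{w+\omega_{\mathbf k}}+O(1).$$

This is at most $C\lambda$ in modulus on the disk and at least $c\lambda$ at its center. Cauchy's estimates now give

$$cN\lambda\le v:={\rm Var}_\beta H\le CN\lambda,\tag{7}$$

and $|\psi'''|\le C\lambda/\delta$ on the disk of half the radius. For $|t|\le c\delta$, the characteristic function of $H-\langle H\rangle_\beta$ is therefore $\chi(t)=\exp\{-\tfrac12vt^2[1+O(|t|/\delta)]\}$, up to a negligible error.

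For $c\delta\le|t|\le\pi/4$, condition on the even sublattice, as is usual in local limit theorems [15]. The odd spins become independent, and each one with local field $\pm2$ contributes a factor at most $e^{-ct^2}$ to $|\chi|$. Choose $cN$ odd sites with disjoint sets of neighbors. Each has such a field with probability at least $c$, whatever the spins other than its neighbors do. Thus $|\chi(t)|\le e^{-cNt^2}$, which is negligible in this range.

Since $v\delta^2\to\infty$, Fourier inversion yields, uniformly in $E\in4\mathbb Z$,

$$\mu_\beta(H=E)=\frac4{\sqrt{2\pi v}}\Big[e^{-(E-\langle H\rangle_\beta)^2/2v}+o(1)\Big].$$

Both $\pi$ and $\mu_\beta$ are uniform on each level. With $\Delta=\sqrt{N\lambda}$ it follows that

$$\pi(\sigma)\le CP_{\max}\,\Delta\,\mu_\beta(\sigma)\qquad\text{if }|H(\sigma)-\langle H\rangle_\beta|\le\Delta.\tag{8}$$

The slow observable comes from a polynomial filter, an idea taken from Refs. [8,9]. Let $\nu$ be any nearest-neighbor Ising distribution, and let $\mathbb E_i$ be the conditional expectation over spin $i$. Let $\Pi_{\rm o}$ and $\Pi_{\rm e}$ be the products of the $\mathbb E_i$ over the odd and even sites. These are orthogonal projections in $L^2(\nu)$, so $K=\Pi_{\rm o}\Pi_{\rm e}\Pi_{\rm o}$ is self-adjoint with spectrum in $[0,1]$. For every function $\varphi$,

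$$\mathcal D_\nu(K\varphi)\le2\sum_i\|(1-\mathbb E_i)K\varphi\|^2\le32\,(\|\varphi\|^2-\|K\varphi\|^2).\tag{9}$$

The first inequality is $\min(a,b)\le2ab/(a+b)$. The second is the detectability lemma [16], whose short proof we recall. Start from $u_0=\Pi_{\rm e}\Pi_{\rm o}\varphi$ and apply the odd $\mathbb E_j$ one at a time, ending at $K\varphi$. The norms $d_j$ of the increments satisfy $\sum_jd_j^2=\|u_0\|^2-\|K\varphi\|^2$. For even $i$, the quantity $\|(1-\mathbb E_i)u\|$ starts at zero. It cannot grow when $j$ is not a neighbor of $i$, since the two projections then commute. Otherwise it grows by at most $d_j$. Squaring and summing over $i$ gives at most $16\sum_jd_j^2$, and odd $i$ contribute nothing.

Let $U_{\ell-1}(\cos\theta)=\sin\ell\theta/\sin\theta$ be the Chebyshev polynomial. For a function $h$ define $g=\ell^{-1}KU_{\ell-1}(K)h$. We have $U_{\ell-1}(1)=\ell$, and on $[0,1]$ both $|U_{\ell-1}(x)|\le\ell$ and $(1-x^2)U_{\ell-1}(x)^2\le1$. Together with Eq. (9), this gives

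$$\langle g\rangle_\nu=\langle h\rangle_\nu,\qquad\|g\|\le\|h\|,\qquad\mathcal D_\nu(g)\le32\,\|h\|^2/\ell^2.\tag{10}$$

Each sublattice projection enlarges the support by at most one site. So $g$ involves only the spins and couplings within distance $3\ell$ of the support of $h$.

Take two $\ell\times\ell$ blocks displaced by $R$ along an axis. Let $S$ and $S'$ be their magnetizations divided by $\ell^{15/8}$, and put $h=SS'$. Equation (6), decoupling and the Lebowitz inequality give

$$\langle h\rangle_{\beta_2}\ge\kappa:=c_1/\lambda,\qquad\langle h^2\rangle_{\beta_2}\le\langle S^4\rangle_{\beta_2}\le3\langle S^2\rangle_{\beta_2}^2\le C_1,$$

with fixed constants $c_1,C_1>0$. Construct $g$ with $\nu=\mu_{\beta_2}$, and let $\bar g$ be $g$ clipped to $[-A,A]$, where $A=4C_1/\kappa$. Since $|g-\bar g|\le g^2/A$, we have $\langle\bar g\rangle_{\beta_2}\ge3\kappa/4$.

At $\beta_1$ the mean of $\bar g$ is negligible. To see this, let $B$ and $B'$ be the $3\ell$-neighborhoods of the blocks. Conditional independence gives $K^jh=(K^jS)(K^jS')$ for $j\le\ell$. Hence $\bar g$ changes sign when all spins in $B$ are reversed. The two boxes decouple at $\beta_1$, because $(\beta_c-\beta_1)R\sim\lambda^2$, and the law of each is symmetric under reversal.

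The main step is to show that this one function is slow throughout the temperature interval:

$$\mathcal D_{\mu_\beta}(\bar g)\le C/\ell^2\qquad\text{for all }\beta\in[\beta_1,\beta_2].\tag{11}$$

Let $Y$ be the sum of $\sigma_i\sigma_j$ over the $O(\ell^2)$ bonds inside $B$ and $B'$. Put $\epsilon=\beta_2-\beta$ and $\nu\propto e^{\epsilon Y}\mu_\beta$. This distribution has coupling $\beta_2$ in the boxes, so its filter produces the same $g$. Griffiths' inequality gives $\langle h^2\rangle_\nu\le C_1$. Clipping cannot increase $\mathcal D_\nu$, so Eq. (10) gives $\mathcal D_\nu(\bar g)\le C/\ell^2$.

To pass from $\nu$ to $\mu_\beta$, let $\Gamma(t)=\ln\langle e^{tY}\rangle_\beta$. For $-1/\ell\le t\le\epsilon$, the derivative $\Gamma'(t)$ is the mean of $Y$ in a ferromagnet with all couplings in $[\beta_c-2/\ell,\beta_2]$. By Griffiths' inequality, each bond correlation lies between its values in the two uniform models at the ends of this interval. By Eq. (7) those values differ by at most $C\lambda/\ell$. Hence $|\Gamma'(t)-\Gamma'(0)|\le C\lambda\ell$. The Chernoff bound at $t=-1/\ell$ gives

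$$\mu_\beta\big(Y<\langle Y\rangle_\beta-\lambda^2\ell\big)\le e^{-\lambda^2+C\lambda}.$$

Outside this negligible event, $\mu_\beta/\nu=e^{\Gamma(\epsilon)-\epsilon Y}\le e^{\epsilon\ell(\lambda^2+C\lambda)}\le C$, because $\epsilon\ell\le\lambda^{-2}$. Pairs that touch the event contribute at most $4A^2N$ times its probability. This proves Eq. (11).

Now average $m=\lfloor\lambda^3\rfloor^2$ translates of $\bar g$, placed on a square grid of spacing $\lfloor L/\sqrt m\rfloor$, and call the average $\Theta$. Let $f_0$ be 0 for $\Theta\le\kappa/4$, 1 for $\Theta\ge\kappa/2$, and linear in between. The translates decouple at $\beta_1$ and at $\beta_2$, and $m\kappa^2/A^2\ge c\lambda^2$. By Hoeffding's inequality, $\mu_{\beta_1}(f_0\ne0)$ and $\mu_{\beta_2}(f_0\ne1)$ are negligible. A flip affects at most one translate, so throughout $[\beta_1,\beta_2]$

$$\mathcal D_{\mu_\beta}(f_0)\le\frac{C}{\kappa^2m\ell^2}\le\frac{C\lambda^{14}}{L^2}.\tag{12}$$

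Let $E_j=\langle H\rangle_{\beta_j}$. By Eq. (7), $0<E_1-E_2\le CL\lambda^8$. Our test function is $f=1$ for $H\le E_2$, $f=0$ for $H\ge E_1$, and $f=f_0$ otherwise. It varies only on pairs with both energies in $[E_2-8,E_1+8]$. In this range, Eq. (8) at $\beta_1$ and $\beta_2$ shows that $f\neq f_0$ only on a set of negligible $\pi$-probability.

Choose at most $CL\lambda^8/\Delta$ values of $\beta$ in $[\beta_1,\beta_2]$, including both ends, with consecutive mean energies at most $\Delta$ apart. For each relevant pair, Eq. (8) holds for both members at one of these values. Therefore

$$\mathcal D_\pi(f)\le C\,\frac{L\lambda^8}{\Delta}\cdot P_{\max}\Delta\cdot\frac{\lambda^{14}}{L^2}=\frac{CP_{\max}\lambda^{22}}L .$$

Negligible terms have been absorbed using $P_{\max}\ge1/(N+1)$. With Eq. (5), this proves Eq. (1).

We next treat the *fully frustrated model* [17], with vertical couplings $+1$ and horizontal couplings $(-1)^y$ in row $y$. Every plaquette has one or three broken (unsatisfied) bonds. Call it a *defect* if it has three. Each bond borders one plaquette of each checkerboard color, so the two colors carry the same number $n$ of defects. There are then $N/2+2n$ broken bonds, and $H=-N+4n$. The all-plus state has $n=0$.

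The slow observable is now the conserved flux known from the dimer description of the ground states [18]. In a given row let $n_j=(1-\sigma_j\sigma_{j+1})/2$ and $F=\sum_j(-1)^jn_j$. Write $F_t$ for its value in row $2t$, and define

$$D(\sigma)=\min_u\#\{t:F_t\ne u\}.$$

Take the alternating sum of the numbers of broken bonds along a row of plaquettes. The vertical bonds cancel, and without defects the sum vanishes. Applying this to two consecutive rows gives $F_{t+1}=F_t$. Thus $D=0$ in every ground state.

A flip changes $D$ by at most 1. It changes $D$ only if the flipped spin is a corner of a defect before or after the flip. Indeed, if it is not, broken and unbroken bonds alternate around the spin. Its two horizontal bonds then have the same status, and $F$ is unchanged.

We claim that $D$ is already large at a very low temperature. Let $\mu$ be the canonical distribution at $x=e^{-2\beta}=100\lambda/L$, and let $r=\lceil1/x\rceil$. Then

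$$\mu(D<r)\le L^{-10},\qquad\langle n\rangle_\mu\le C\lambda^3.\tag{13}$$

To prove this, give each broken bond the weight $x$. Then $Z={\rm tr}\,T^{L/2}$, with

$$T=x^{\mathcal N/2}Vx^{L-\mathcal N}Vx^{\mathcal N/2},\qquad V=\prod_j(1+x\hat\sigma^x_j),\qquad\mathcal N=\sum_jn_j,$$

where $\hat\sigma^x_j$ flips spin $j$. The matrix $T$ is positive definite and has nonnegative entries. Let ${\rm tr}_+$ be the trace over vectors that are even under global spin reversal. A matrix with nonnegative entries that commutes with reversal obeys ${\rm tr}\le2\,{\rm tr}_+$, so this sector suffices.

In this sector the Jordan-Wigner transformation [19] gives $n_j=c_j^\dagger c_j$ and $\hat\sigma^x_j=(c_{j-1}^\dagger-c_{j-1})(c_j^\dagger+c_j)$, with even particle number and antiperiodic momenta. The matrix $T$ factorizes over the pairs $(k,-k)$ with $k=\pi/L,3\pi/L,\dots,\pi-\pi/L$. On the empty and doubly occupied states of a pair, with a suitable phase,

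$$V_k=\begin{pmatrix}a_-&2x\sin k\\2x\sin k&a_+\end{pmatrix},\qquad a_\pm=1+x^2\pm2x\cos k,$$

and hence

$$T_k=x^2\begin{pmatrix}a_-^2+4\sin^2k&2(a_++x^2a_-)\sin k\\2(a_++x^2a_-)\sin k&a_+^2+4x^4\sin^2k\end{pmatrix}.\tag{14}$$

The two singly occupied states have eigenvalue $x^2(1-x^2)^2$. The trace and determinant of Eq. (14) give the other two as $x^2(1-x^2)^2e^{\pm\epsilon_k}$, where

$$\sinh^2(\epsilon_k/2)=\sin^2k+\frac{4x^2}{(1-x^2)^2}.\tag{15}$$

In particular $\epsilon_k\ge3x$. Let $\Lambda$ and $\Omega$ be the top eigenvalue and normalized eigenvector in this sector, and put $\hat T=T/\Lambda$. Then $Z\ge\Lambda^{L/2}$, and

$$\big\|\hat T^r-|\Omega\rangle\langle\Omega|\big\|\le e^{-3},\qquad{\rm tr}_+\hat T^j\le(1+e^{-3xj})^L\le2\quad(j\ge L/4).\tag{16}$$

The flux $F=\sum_kc_{k+\pi}^\dagger c_k$, summed over all momenta, is not sharp in $\Omega$. For $k_0=\pi/L$ the diagonal entries of $T_{k_0}/x^2$ differ by $8x[1+o(1)]$, while the off-diagonal entries are $o(x)$. So in $\Omega$ the pair $\pm k_0$ tends to be full as $L\to\infty$. Likewise the pair $\pm(\pi-k_0)$ tends to be empty.

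On these four modes $F$ is a sum of two hopping terms. In the limit each acts on one particle and takes the values $\pm1$ independently with equal probability. Since $\Omega$ is a product over pairs, the remaining modes add an independent variable. Every value $u$ of $F$ therefore has probability at most $\frac12+o(1)$ in $\Omega$. If $\Pi_u$ projects onto $F=u$, Eq. (16) gives $\|\Pi_u\hat T^r\Pi_u\|\le0.6$.

Put $M=\lfloor L/(4r)\rfloor=25\lambda-O(1)$. If $D<r$, then $F_t$ is constant on at least one of the $r$ disjoint progressions $t_0,t_0+r,\dots,t_0+Mr$ with $0\le t_0<r$. For a given progression and value $u$, this has probability

$$Z^{-1}\,{\rm tr}\big[(\Pi_uT^r\Pi_u)^MT^{L/2-Mr}\big]\le4\,(0.6)^M\le CL^{-12.7}.$$

There are at most $r(L+1)$ choices, which proves the first part of Eq. (13).

For the second part, let $\Xi(x)=x^{-N/2}Z=\sum_\sigma x^{2n}$. By Eq. (16) it lies between 1 and 4 times $(1-x^2)^{N/2}\exp(\frac L2\sum_{k>0}\epsilon_k)$, and the same holds at $2x$. Equation (15) gives $\epsilon_k(2x)-\epsilon_k(x)\le Cx^2/\sin k$. By Jensen's inequality,

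$$\langle n\rangle_\mu\ln4\le\ln\frac{\Xi(2x)}{\Xi(x)}\le\ln4+CNx^2\lambda\le C\lambda^3.$$

It remains to transfer Eq. (13) to single levels. By Markov's inequality some level $n_0\le C\lambda^3$ has $\mu(n_0)\ge c\lambda^{-3}$. Flipping a spin with an odd number of broken bonds changes $n$ by $\pm1$. A configuration with no such spin is determined by two adjacent rows, so there are at most $4^L$ of them. Each has probability at most $2^{-N/4}$, because in the all-plus ground state the spins with two odd coordinates can be flipped independently at no cost.

Flip one such spin in every other configuration of level $n_0$. This multiplies the weight by at least $x^2$, and each image has at most $N$ preimages. Hence $\mu(n_0-1)+\mu(n_0+1)\ge x^2\mu(n_0)/(2N)$. There are thus two consecutive levels $n_1-1$ and $n_1\le C\lambda^3$, each of probability at least $L^{-5}$. In each of them the fraction of configurations with $D<r$ is at most $L^{-5}$.

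Take $f=\min(1,D/r)$ for $n\le n_1$ and $f=1$ for $n>n_1$. A configuration of level $n$ has at most $8n$ spins at the corners of defects. A flip changes $n$ by at most 2, so a pair that crosses the cutoff has its lower end in level $n_1-1$ or $n_1$. Therefore

$$\mathcal D_\pi(f)\le P_{\max}\Big[\sum_{n\le n_1}\frac{8n}{r^2}+2NL^{-5}\Big]\le\frac{CP_{\max}\lambda^8}{L^2}.$$

With Eq. (5), this proves Eq. (2).

Equation (4) also holds for *$N$-fold way updates* [20], for which Ref. [4] reported $z=0.729$ and $1.692$. These updates count only accepted flips, so it suffices to bound the flat-histogram Metropolis acceptance rate below by a constant. A uniformly random configuration has on average $3N/8$ zero-energy flips, which are always accepted. By the bounded-differences inequality, at most $W=2^{(1-2\eta)N}$ configurations have fewer than $N/4$, for some fixed $\eta>0$. Call a level large if $\rho(E)\ge2W$. On a large level the acceptance rate is at least $1/8$.

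Start from a uniformly random configuration and set its first $\lfloor\eta N\rfloor$ spins to $+1$ one at a time, row by row. With probability tending to one the energy falls by at least $\eta N/2$, so the path visits $cN$ levels. Any given configuration lies on at most $2^{\eta N}$ such paths. The probability of meeting a level that is not large is thus $O(N2^{-\eta N})$. Hence $cN$ levels are large, as required.

We now turn to the *spin glass*. Rare regions have long been recognized as a source of slow relaxation [21]. We construct a rare region, called a *trap*, that keeps its barrier whatever the surrounding spins do. Its center has four frustrated plaquettes, as in Ref. [10], and a frustrated rim screens it from the outside.

Let $a$ be a large integer and $b=10a$. Layer $j$ consists of the sites with $|x|+|y|=j$. The *free spins* of the trap are those in layers $j\le b+1$. Its bonds are the *core* bonds, with both ends in layers $j\le b$, and the *rim* bonds, which touch layer $b+1$. All are ferromagnetic except the following:

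- the $2a$ vertical bonds leaving the rectangle $Q=\{1,\dots,a\}\times\{0,\dots,a\}$;
- one of the two rim bonds at each site of layer $b+2$ that is off the axes.

The frustrated core plaquettes sit at the four corners of an $a\times(a+1)$ rectangle of the dual lattice. Call the trap *linked* if a dual path of broken core bonds joins an upper corner to a lower one. Define its *excess* as $e=(H-H_{\min})/4$, where the minimum is over its free spins with all other spins fixed. This is an integer, since every flip changes $H$ by a multiple of 4. For any values of the other spins:

(i) Every state with $e=0$ is unlinked, and there is a linked state with $e=1$.

(ii) An unlinked state that becomes linked by one flip has $e\ge a/3$.

To prove these properties, consider the rim first. Each of the $4(b+1)$ off-axis sites of layer $b+2$ is the outer corner of a frustrated plaquette made of rim bonds. Only four bonds, those on the axes, belong to two of these plaquettes. So at least $4b$ rim bonds are always broken. Setting all free spins to $+1$ breaks $2a$ core bonds and at most $4b+8$ rim bonds. A state with $U$ broken core bonds therefore has

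$$e\ge(U-2a-8)/2.\tag{17}$$

The core contains the $3a$ disjoint square circuits $\max(|x|,|y|)=a+2,\dots,4a+1$. If $U<3a$, one of them has no broken bond. Inside it the broken bonds form a dual graph whose vertices of odd degree are exactly the four corners. This graph contains two edge-disjoint paths that pair the corners. It thus has at least $2a$ edges, with equality only for the two horizontal sides.

If $e=0$, Eq. (17) guarantees such a circuit. Aligning all interior spins with it attains $2a$, so the broken bonds inside must be the two horizontal sides. This state is unlinked. Reversing $Q$ replaces them by the two vertical sides, which gives a linked state with $e=1$. This proves (i).

For (ii), suppose first that $U<3a$. Since the state is unlinked, the upper corners are joined to each other, and so are the lower ones. Adding at most four bonds then connects all four corners. A connected dual graph containing them has at least $3a+1$ edges. Indeed, if it crosses each of the $a$ vertical cuts of the rectangle at least twice, it has at least $2a+(a+1)$ edges. If it crosses some cut only once, its left and right parts are each connected, and it has at least $2(a+1)+a$ edges. So $U\ge3a-3$ in all cases, and Eq. (17) gives (ii).

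Choose $a=\lfloor c_0\sqrt\lambda\rfloor$, with $c_0$ so small that a trap has at most $\lambda/10$ bonds. Its free spins then have $q\le L^{1/10}$ states, and $e\le\lambda$. The torus has $cN/\lambda$ disjoint places for a trap, including its layer $b+2$. Each carries the required couplings independently with probability at least $L^{-1/10}$. By the Chernoff bound there are at least $L$ traps, except with probability at most $e^{-L}$.

Fix $L$ traps and let $X$ be their total excess. One flip changes $X$ by at most 2. Let $\mathcal S$ be the set of configurations in which all these traps are unlinked and $X\le X_*=\lfloor\sqrt L\rfloor$. By (i), it contains every ground state. It contains no state of maximal energy, since those have $X\ge L$.

Every round trip must leave $\mathcal S$. Hence $1/2\tau\le\pi(\partial\mathcal S)$, where $\partial\mathcal S$ consists of the states of $\mathcal S$ that are one flip from its complement. Condition on $H$ and on all spins that are not free spins of the traps. This fixes $X$, and the conditional distribution is *uniform for any weights*. By (ii), there are two kinds of boundary states to count.

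In the first kind, $X\le X_*$ and some trap has excess $k\ge a/3$. Fix that trap and $k$. Reset it to a prescribed state with $e=0$. Then put $k$ of the traps that originally had $e=0$ into prescribed linked states with $e=1$. This move conserves energy and can be made in at least $\binom{L-X}k$ ways. Any outcome arises from at most $\binom Xkq^{k+1}$ moves. The conditional probability is therefore at most

$$q^{k+1}\binom Xk\Big/\binom{L-X}k\le q\Big(\frac{qX}{L-X}\Big)^k\le qL^{-k/3}.$$

Summing over the traps and over $k$ gives at most $2L^{1.1-a/9}$.

In the second kind, all traps are unlinked and $X\in\{X_*-1,X_*\}$. At least $X'=\lceil X/\lambda\rceil$ traps have $e>0$. Reset $a$ of them, which releases an excess $k$ with $a\le k\le a\lambda$. Put $k$ uniformly chosen traps that originally had $e=0$ into the prescribed linked states. Weight each move by the probability of this random choice. Each starting state then sends out total weight at least $\binom{X'}a$.

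An outcome reveals $k$ and the $k$ chosen traps, because they are its only linked traps. It therefore receives weight at most

$$\binom La\frac{q^{a+k}}{\binom{L-X}k}\le\binom La\frac{q^{2a}}{\binom{L-X}a}\le(2q^2)^a,$$

since $q^k/\binom{L-X}k$ decreases for $k\le a\lambda$. The conditional probability of the second kind is thus at most $(2q^2a/X')^a\le L^{-a/4}$. Adding the two kinds gives $\pi(\partial\mathcal S)\le L^{-a/10}$, which proves Eq. (3).

Finally we consider *practical algorithms*. Equations (1)–(3) apply to Wang-Landau sampling once its weights are frozen, however accurate they are. Equations (1) and (2) also constrain ensemble optimization. To reach $\tau=N^{2+o(1)}$, the histogram must somewhere exceed its flat value by a factor $L^{1-o(1)}$ in the ferromagnet and $L^{2-o(1)}$ in the fully frustrated model.

The two proofs are unchanged if the walk turns around at $E=0$, as in Ref. [6]. The fits reported there for the optimized frustrated model give $\tau P_{\max}\sim L^4\ln L$. If those fits hold asymptotically, the power of $L$ in Eq. (2) is optimal. The diffusivity measured there, inserted in a diffusion approximation, also points to $z^{\rm FF}=2$ for a flat histogram.

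The proof of Eq. (3) did not use detailed balance. It covers every stationary process that flips one spin at a time and whose spin distribution depends only on the energy. This includes simulated tempering, a replica followed through parallel tempering, and irreversible multicanonical sampling [22].

Our results are asymptotic lower bounds. Their logarithmic factors are not optimized, and they do not conflict with the times measured at small sizes. They show that the power laws fitted to those times must eventually fail. Matching upper bounds remain open. For the spin glass, Eq. (3) excludes polynomial scaling for all ensembles, but it neither proves nor refutes the exponential law fitted in Ref. [4].

The ferromagnetic proof also suggests a conjecture for the true exponent. In $d$ dimensions the critical region contains about $L^{1/\nu}$ of the roughly $N$ levels, where $\nu$ is the correlation-length exponent. If crossing it takes $NL^{z_c}$ steps, then $z=z_c-1/\nu$. With the numerical values of $z_c$ [23], this heuristic gives $z\approx1.17$ for $d=2$. For $d=3$ it gives $z\approx0.437$, where Ref. [5] measured $0.438\pm0.010$.

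---

[1] B. A. Berg and T. Neuhaus, Phys. Rev. Lett. **68**, 9 (1992).

[2] F. Wang and D. P. Landau, Phys. Rev. Lett. **86**, 2050 (2001).

[3] E. Marinari and G. Parisi, Europhys. Lett. **19**, 451 (1992); K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. **65**, 1604 (1996).

[4] P. Dayal, S. Trebst, S. Wessel, D. Würtz, M. Troyer, S. Sabhapandit, and S. N. Coppersmith, Phys. Rev. Lett. **92**, 097201 (2004); cond-mat/0306108.

[5] Y. Wu, M. Körner, L. Colonna-Romano, S. Trebst, H. Gould, J. Machta, and M. Troyer, Phys. Rev. E **72**, 046704 (2005); cond-mat/0412076.

[6] S. Trebst, D. A. Huse, and M. Troyer, Phys. Rev. E **70**, 046701 (2004).

[7] M. D. Costa, J. Viana Lopes, and J. M. B. Lopes dos Santos, cond-mat/0504698.

[8] R. Masaoka, T. Soejima, and H. Watanabe, arXiv:2502.09908.

[9] D. Gosset and Y. Huang, Phys. Rev. Lett. **116**, 097202 (2016).

[10] D. Gillman and D. Randall, arXiv:2605.25323.

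[11] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015), Chap. 7.

[12] For the Griffiths and FKG inequalities, see S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Chap. 3. See also J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); B. Simon, *ibid.* **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

[13] The upper bounds come from the critical correlation and the exact correlation length: B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard, 1973). The lower bound comes from the scaling limit: T. T. Wu, B. M. McCoy, C. A. Tracy, and E. Barouch, Phys. Rev. B **13**, 316 (1976); J. Palmer and C. Tracy, Adv. Appl. Math. **2**, 329 (1981). They extend to all $y$ by Griffiths' inequality and by A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).

[14] B. Kaufman, Phys. Rev. **76**, 1232 (1949). For the product form, see McCoy and Wu [13].

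[15] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

[16] A. Anshu, I. Arad, and T. Vidick, Phys. Rev. B **93**, 205142 (2016).

[17] J. Villain, J. Phys. C **10**, 1717 (1977). For its low-temperature finite-size behavior, see J. Lukic, E. Marinari, and O. C. Martin, Europhys. Lett. **73**, 779 (2006).

[18] C. L. Henley, cond-mat/9607222. On the role of defects in relaxation, see J.-C. Walter and C. Chatelain, arXiv:1112.4666.

[19] T. D. Schultz, D. C. Mattis, and E. H. Lieb, Rev. Mod. Phys. **36**, 856 (1964).

[20] A. B. Bortz, M. H. Kalos, and J. L. Lebowitz, J. Comput. Phys. **17**, 10 (1975).

[21] M. Randeria, J. P. Sethna, and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).

[22] T. Vogel and Y. W. Li, arXiv:2601.18980.

[23] M. P. Nightingale and H. W. J. Blöte, Phys. Rev. B **62**, 1089 (2000); M. Hasenbusch, Phys. Rev. E **101**, 022126 (2020).
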